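\documentclass[11pt, letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathrm{T}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[K3 surfaces with real or complex multiplication]{A short existence proof for K3 surfaces with real or complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
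\subjclass[2020]{14J28 (primary); 11E81, 14C30, 14J42 (secondary)}
\keywords{K3 surface, real multiplication, complex multiplication, transfer, Witt equivalence}

\begin{abstract}
Bayer-Fluckiger, van Geemen and Sch\"utt determined the endomorphism fields of the transcendental Hodge structures of complex projective K3 surfaces, in each rank. We give a short proof of their theorem which treats totally real and CM fields together. It rests on Euler's trace identities and Meyer's theorem, and involves no computation of $p$-adic invariants.
\end{abstract}

\maketitle

\section{Introduction}

For a complex projective K3 surface $X$ with transcendental lattice $T_X$, put $T_{X,\QQ}=T_X\otimes_\ZZ\QQ$ and $A_X=\End_{\rm Hdg}(T_{X,\QQ})$. By a theorem of Zarhin \cite{Z}, the algebra $A_X$ is a number field, either totally real or CM. Van Geemen \cite{G} showed that $\dim_{A_X}(T_{X,\QQ})\geqslant 3$ in the first case.

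In the converse direction, Taelman \cite{T} realized every CM field of degree at most $20$, and van Geemen and Sch\"utt \cite{GS} realized many totally real fields. The complete answer is due to Bayer-Fluckiger, van Geemen and Sch\"utt \cite{BGS}. The purpose of this paper is to give a simpler proof of their two main theorems.

\begin{theoA}
For every totally real field $E$ of degree $d$ and every integer $m\geqslant 3$ with $md\leqslant 21$, there is a family of complex projective K3 surfaces, of dimension $m-2$, whose very general member $X$ satisfies $A_X\simeq E$ and $\dim_E(T_{X,\QQ})=m$.
\end{theoA}

\begin{theoB}
For every CM field $E$ of degree $d$ and every integer $m\geqslant 1$ with $md\leqslant 20$, there is a family of complex projective K3 surfaces, of dimension $m-1$, whose very general member $X$ satisfies $A_X\simeq E$ and $\dim_E(T_{X,\QQ})=m$. For $m=1$, infinitely many pairwise non-isomorphic complex projective K3 surfaces have these two properties.
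\end{theoB}

Our families are smooth and proper over a connected complex manifold, which the period map embeds in the period domain. \emph{Very general} means outside a countable union of proper closed analytic subsets.

\subsection*{Strategy of proofs}

As in the papers just quoted, one has to find an $m$-dimensional quadratic or hermitian form $W$ over $E$, with prescribed signatures at the real places, whose transfer $\TT(W)$ to $\QQ$ embeds in the rational K3 lattice. This is easy for $md\leqslant 19$. The cases $md=20,21$ are settled in \cite[\S\S 8--9]{BGS} by computing Hasse invariants and then applying one of three tools: weak approximation for totally real fields with $md=20$, Kr\"uskemper's theorems on scaled trace forms \cite{K} for $md=21$, and a Hasse principle of Bayer-Fluckiger \cite{B23} for CM fields. Taelman's proof depends on a similar Hasse principle \cite{B14}.

We replace all of this by one observation: \emph{signature can be moved from one real place to another without changing the Witt class of the transfer}. Let $\theta$ be a suitable generator of the maximal totally real subfield of $E$, with minimal polynomial $f$. By Euler's identities, the Witt class of $\TT(\langle 1/f'(\theta)\rangle)$ does not depend on $\theta$. The signs of $f'(\theta)$ do depend on $\theta$, since they alternate along the conjugates of $\theta$, and these can be put in any order. Exchanging two neighbouring conjugates and subtracting gives a binary form with hyperbolic transfer that is positive definite at one place, negative definite at another, and indefinite at the rest. So it is enough to write down a form with the right transfer up to Witt equivalence. Its signatures are then corrected by these binary forms, and its dimension by Meyer's theorem.

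Several ingredients have precedents. The transfers of such one-dimensional forms go back to Scharlau \cite[Chap.~2, \S 5]{Sch}, and generators of the different with suitable signs are used for particular fields in \cite[\S 3]{GS}. Constructing a Witt class first and reducing its dimension afterwards is Kr\"uskemper's method, which is applied to totally real fields in \cite[\S 11]{BGS}. The passage from forms to surfaces is standard, see \cite{G}, \cite{M}, \cite{T}, and we include a direct proof. What we add is the exchange of signatures, and a lattice argument for the last assertion of Theorem B that works for all $E$ at once.

\subsection*{Outline of the paper}

Sections \ref{s:forms}--\ref{s:emb} construct the form $W$, and Section \ref{s:hodge} turns it into a family of surfaces. The proof of Theorems A and B is completed in Section \ref{s:pf}. Section \ref{s:more} is a complement, in which the same method gives the results of \cite{BGS} on Picard lattices in odd degree and on hyperk\"ahler manifolds.

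\section{Quadratic and hermitian forms}\label{s:forms}

This section fixes the notation and recalls what we need about forms; a general reference is \cite{Sch}. Throughout, $E$ is a totally real or CM field of degree $d$, with complex conjugation $x\mapsto\overline x$ and maximal totally real subfield $E_0$. Put
\[
n=[E_0:\QQ],\qquad k=[E:E_0]\in\{1,2\},
\]
and let $\Sigma$ be the set of the $n$ real embeddings of $E_0$. Note that $E_0$ is dense in $E_0\otimes_\QQ\RR=\RR^\Sigma$. We fix an integer $m$, with $m\geqslant 3$ if $k=1$ and $m\geqslant 1$ if $k=2$.

A \emph{form over $E$} is a non-degenerate hermitian form $W=(W,h)$; for $k=1$ this means a symmetric bilinear form. It has a diagonalization $\langle a_1,\dots,a_r\rangle$ with $a_i\in E_0^\times$. Its \emph{index} at $\sigma\in\Sigma$ is
\[
\ind_\sigma(W)=\sum_i \operatorname{sgn}\sigma(a_i)\equiv\dim(W)\pmod 2 .
\]
We write $-W$ for $(W,-h)$, $H$ for the hyperbolic plane $\langle 1,-1\rangle$, and $I_r$ for the $r$-dimensional form $\langle -1,\dots,-1\rangle$ over $\QQ$.

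Two forms are \emph{Witt equivalent}, written $W\sim W'$, if they become isometric after adding copies of $H$ to each. They then have the same indices. By Witt cancellation, Witt equivalent forms of equal dimension are isometric. An isotropic form has $H$ as an orthogonal summand. A form with a totally isotropic subspace of half its dimension is a sum of copies of $H$; in particular $W\oplus -W\sim 0$.

The one substantial arithmetic result that we use is Meyer's theorem, extended to number fields by Hasse.

\begin{theo}[{\cite[63:19 and 66:1]{OM}}]\label{Meyer}
A non-degenerate quadratic form of dimension at least $5$ over a number field is isotropic if it is indefinite at every real place.
\end{theo}

For $k=1$, the following consequence also appears in \cite[\S 11]{BGS}.

\begin{lemma}\label{reduce}
Let $\ell$ be an integer, with $\ell\geqslant 3$ if $k=1$ and $\ell\geqslant 1$ if $k=2$. Let $Y$ be a form over $E$ with $\dim(Y)\equiv\ell\pmod 2$ and $|\ind_\sigma(Y)|\leqslant\ell$ for all $\sigma\in\Sigma$. Then $Y$ is Witt equivalent to a form of dimension $\ell$.
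\end{lemma}

\begin{proof}
If $\dim(Y)\leqslant\ell$, add copies of $H$. Otherwise $x\mapsto h(x,x)$ is a quadratic form over $E_0$ of dimension at least $k(\ell+2)\geqslant 5$. It is indefinite at every $\sigma$, because $|\ind_\sigma(Y)|<\dim(Y)$. By Theorem \ref{Meyer}, $Y$ is isotropic. Split off $H$ and repeat.
\end{proof}

\section{Transfer}\label{s:transfer}

The \emph{transfer} $\TT(W)$ of a form $(W,h)$ over $E$ is the $\QQ$-vector space $W$ with the form $q=\Tr_{E/\QQ}\circ h$. Transfer commutes with orthogonal sums and with scaling by rational numbers. Hence $\TT(H)\sim 0$, and transfer respects Witt equivalence. Extending scalars to $\RR$ shows that
\begin{equation}\label{eq:index}
\ind(\TT(W))=k\sum_{\sigma\in\Sigma}\ind_\sigma(W).
\end{equation}

\begin{defn}
A form $W$ over $E$ is \emph{admissible} if it has dimension $m$, has signature $(2/k,\,m-2/k)$ at one place $\sigma_0\in\Sigma$, and is negative definite at the other places.
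\end{defn}

Admissible forms exist, since elements of $E_0$ can have arbitrary signs. Their transfers have signature $(2,md-2)$.

We now compute two transfers. Fix a totally negative $\theta_0\in E_0$, chosen so that $E=E_0(\sqrt{\theta_0})$ if $k=2$, and define a form $B$ over $\QQ$ by
\[
B=\begin{cases}
H & \text{if $k=1$ and $n$ is even},\\
\langle 1\rangle & \text{if $k=1$ and $n$ is odd},\\
\langle\, 2\,{\rm N}_{E_0/\QQ}(-\theta_0),\ 2(-1)^{n-1}\rangle & \text{if $k=2$}.
\end{cases}
\]
Observe that $B$ has signature $(1,1)$ whenever $n$ is even.

\begin{lemma}\label{Euler}
For every numbering $\sigma_1,\dots,\sigma_n$ of $\Sigma$, there is an $e\in E_0^\times$ with
\[
\operatorname{sgn}\sigma_i(e)=(-1)^{i-1}\quad(1\leqslant i\leqslant n)\qquad\text{and}\qquad \TT(\langle e\rangle)\sim B .
\]
\end{lemma}

\begin{proof}
By density, there is a $u\in E_0^\times$ such that $\theta=\theta_0u^2$ satisfies $\sigma_1(\theta)>\dots>\sigma_n(\theta)$. Then $E_0=\QQ(\theta)$, and $\theta$ has minimal polynomial $f(t)=\prod_i(t-\sigma_i(\theta))$. Put $e=1/f'(\theta)$. The product $f'(\sigma_i(\theta))=\prod_{j\neq i}(\sigma_i(\theta)-\sigma_j(\theta))$ has $i-1$ negative factors, so $e$ has the stated signs.

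Expanding the partial fraction decomposition
\[
\frac1{f(t)}=\sum_{i=1}^n\frac{\sigma_i(e)}{t-\sigma_i(\theta)}
\]
at $t=\infty$, and evaluating it at $t=0$, we get Euler's identities
\begin{equation}\label{eq:Euler}
\Tr_{E_0/\QQ}(e\,\theta^j)=\begin{cases}
-1/f(0) & \text{if } j=-1,\\
0 & \text{if } 0\leqslant j\leqslant n-2,\\
1 & \text{if } j=n-1.
\end{cases}
\end{equation}

Suppose that $k=1$, and consider the linearly independent vectors $\theta^i$ of $\TT(\langle e\rangle)$ with $0\leqslant i\leqslant (n-1)/2$. If $n$ is even, they span a totally isotropic subspace of dimension $n/2$, by \eqref{eq:Euler}. If $n$ is odd, their Gram matrix is ${\rm diag}(0,\dots,0,1)$. The last vector then spans $\langle 1\rangle$, and the others span a totally isotropic subspace of half the dimension of its orthogonal complement. In both cases $\TT(\langle e\rangle)\sim B$.

Suppose that $k=2$. Then $E=\QQ(\alpha)$ with $\alpha^2=\theta$ and $\overline\alpha=-\alpha$. We have $q(\alpha^i,\alpha^j)=0$ if $i+j$ is odd, and
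\[
q(\alpha^i,\alpha^j)=2(-1)^j\,\Tr_{E_0/\QQ}\big(e\,\theta^{(i+j)/2}\big)
\]
if $i+j$ is even. By \eqref{eq:Euler}, the $n+1$ linearly independent vectors $\alpha^{-1},1,\dots,\alpha^{n-1}$ have Gram matrix
\[
{\rm diag}\big(2/f(0),\,0,\dots,0,\,2(-1)^{n-1}\big).
\]
Since $f(0)={\rm N}_{E_0/\QQ}(-\theta_0)\,{\rm N}_{E_0/\QQ}(u)^2$, the first and the last vector span a copy of $B$. Its orthogonal complement has dimension $2n-2$, and the other $n-1$ vectors span a totally isotropic subspace of it. Hence $\TT(\langle e\rangle)\sim B$.
\end{proof}

\begin{lemma}\label{sixteen}
There is a form $Z$ over $E$ of even dimension with $\TT(Z)\sim I_{16}$.
\end{lemma}

\begin{proof}
By the four squares theorem, a positive rational number $c$ is the norm of a rational quaternion. Multiplication by this quaternion shows that $\langle c,c,c,c\rangle\simeq\langle 1,1,1,1\rangle$. Therefore the sum of four copies of a rational form of index $-s\leqslant 0$ is Witt equivalent to $I_{4s}$. Choose $b\in E_0^\times$ negative at exactly one place. By \eqref{eq:index}, $\TT(\langle b,-1\rangle)$ has index $-2k$. Let $Z$ be the sum of $8/k$ copies of $\langle b,-1\rangle$.
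\end{proof}

The next proposition is the main step. It makes no assumption on the individual indices of $Y$, nor on the size of its dimension.

\begin{prop}\label{move}
Let $U$ be a form over $\QQ$ of signature $(2,md-2)$. Suppose that $U\sim\TT(Y)$ for a form $Y$ over $E$ with $\dim(Y)\equiv m\pmod 2$. Then $U\simeq\TT(W)$ for an admissible form $W$.
\end{prop}

\begin{proof}
Let $\sigma\neq\tau$ in $\Sigma$. Apply Lemma \ref{Euler} to a numbering that begins with $\sigma,\tau$, and to the same numbering with these two places exchanged. Call the resulting elements $e$ and $e'$, and put $P_{\sigma,\tau}=\langle e,-e'\rangle$. This form has index $2$ at $\sigma$, index $-2$ at $\tau$ and index $0$ elsewhere, and
\[
\TT(P_{\sigma,\tau})\sim B\oplus -B\sim 0 .
\]

Let $W_1$ be any admissible form. The integers $\ind_\sigma(W_1)-\ind_\sigma(Y)$ are even, because $\dim(Y)\equiv m\pmod 2$. Their sum is zero by \eqref{eq:index}, because $\TT(W_1)$ and $\TT(Y)$ both have the index of $U$. Hence, after adding forms $P_{\sigma,\tau}$ to $Y$, we may assume that $Y$ has the same indices as $W_1$. By Lemma \ref{reduce}, $Y\sim W$ for a form $W$ of dimension $m$. It has the dimension and the indices of $W_1$, so it is admissible. Finally, $\TT(W)$ and $U$ are Witt equivalent and of the same dimension, hence isometric.
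\end{proof}

\section{The K3 lattice}\label{s:emb}

Let $(\Lambda,q)$ be the K3 lattice, the orthogonal sum of three even unimodular hyperbolic planes and two negative definite $E_8$-lattices. Put $V=\Lambda\otimes_\ZZ\QQ$. The usual coordinates on $E_8$ show that $V\simeq H^3\oplus I_{16}$.

\begin{prop}\label{embed}
If $md\leqslant 21$, then $V\simeq\TT(W)\oplus V'$ for an admissible form $W$ over $E$ and a form $V'$ over $\QQ$.
\end{prop}

\begin{proof}
Suppose that $\ell=22-md$ is at least $3$, and let $W$ be any admissible form. The form $V\oplus-\TT(W)$ has index $2-\ell$ and dimension congruent to $\ell$ modulo $2$. By Lemma \ref{reduce} for the field $\QQ$, it is Witt equivalent to a form $V'$ of dimension $\ell$. Then $\TT(W)\oplus V'$ is Witt equivalent to $V$ and has dimension $22$, so it is isometric to $V$.

Suppose now that $md$ is $20$ or $21$. If $md=21$, then $k=1$ and both $m$ and $n$ are odd, so $B=\langle 1\rangle$. If $md=20$ and $m$ is odd, then $4$ divides $d$, so $n$ is even and $B$ has signature $(1,1)$. With $e$ and $Z$ as in Lemmas \ref{Euler} and \ref{sixteen}, define $Y$, $U$ and $V'$ as follows.
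\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
 & Y & U & V'\\ \hline
md=20,\ m\text{ even} & Z & I_{16}\oplus H^2 & H\\
md=20,\ m\text{ odd} & Z\oplus\langle -e\rangle & I_{16}\oplus H\oplus -B & B\\
md=21 & Z\oplus\langle -e\rangle & I_{16}\oplus H^2\oplus\langle -1\rangle & \langle 1\rangle
\end{array}
\]
In each row $U$ has signature $(2,md-2)$, and we have $U\sim\TT(Y)$, $\dim(Y)\equiv m\pmod 2$ and $U\oplus V'\simeq V$. Now apply Proposition \ref{move}.
\end{proof}

\section{Hodge structures of K3 type}\label{s:hodge}

We use the following standard facts about K3 surfaces and their period domain
\[
\Omega=\{[\omega]\in\PP(V_\CC):\ q(\omega,\omega)=0,\ q(\omega,\overline\omega)>0\}.
\]
Every point $[\omega]\in\Omega$ is the period of a marked K3 surface $X$, and the period map identifies the base of the universal deformation of $X$ with a neighbourhood of $[\omega]$ in $\Omega$ \cite[Chaps.~6 and 7]{H}. One has $\Pic(X)=\Lambda\cap\omega^\perp$ and $T_X=\Pic(X)^\perp$. The surface $X$ is projective if $\Pic(X)$ contains a class of positive square \cite[Theorem IV.6.2]{BHPV}.

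\begin{prop}\label{period}
Let $V=U\oplus V'$, where $U\simeq\TT(W)$ with $W$ admissible. There is a family of marked complex projective K3 surfaces, of dimension $m-2$ if $k=1$ and $m-1$ if $k=2$, whose very general member $X$ satisfies
\[
T_X=\Lambda\cap U,\qquad \Pic(X)=\Lambda\cap V',\qquad A_X=E .
\]
\end{prop}

\begin{proof}
Identify $U$ with $W$. Then $U_\CC$ is the direct sum of the eigenspaces $U_\tau$ on which $E$ acts through the embeddings $\tau:E\to\CC$. Let $\iota$ be an embedding that extends $\sigma_0$. A diagonalization $W=\langle a_1,\dots,a_m\rangle$ gives coordinates $U_\iota=\CC^m$ in which
\[
q(z,\overline z)=\sum_i\sigma_0(a_i)|z_i|^2,\qquad
q(z,z)=\begin{cases}\sum_i\sigma_0(a_i)z_i^2&\text{if }k=1,\\ 0&\text{if }k=2.\end{cases}
\]
Put $D=\Omega\cap\PP(U_\iota)$. This set is not empty, since $2/k$ of the numbers $\sigma_0(a_i)$ are positive. If $k=2$, it is open in $\PP^{m-1}$. If $k=1$, it is open in a smooth quadric of dimension $m-2\geqslant 1$, which is irreducible and lies in no hyperplane. In both cases, a proper linear subspace of $U_\iota$ cuts out a nowhere dense analytic subset of $D$.

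Take a marked K3 surface with period in $D$, and restrict its universal deformation to a connected neighbourhood of that period in $D$. This is a family of the stated dimension. Every K3 surface with period in $D$ is projective, because $V'$ is orthogonal to $U_\iota$ and has signature $(1,21-md)$.

The group ${\rm Aut}(\CC)$ permutes the spaces $U_\tau$ transitively. Therefore:
\begin{itemize}
\item[$(*)$] a $\QQ$-linear map on $U$ whose complexification vanishes on $U_\iota$ is zero.
\end{itemize}
We claim that the following countably many subspaces of $U_\iota$ are proper:
\begin{itemize}
\item[(a)] $U_\iota\cap u^\perp$, for $u\in U$ non-zero;
\item[(b)] $U_\iota\cap\ker(g-\lambda)$, for $g\in\End_\QQ(U)$ not in $E$ and $\lambda$ an eigenvalue of $g$.
\end{itemize}
For (a), apply $(*)$ to $q(u,\cdot)$. For (b), suppose that $g$ acts on $U_\iota$ as a scalar. Applying $(*)$ to $ga-ag$ for $a\in E$, we see that $g$ is given by an $m\times m$ matrix over $E$. The image of this matrix under $\iota$ describes the action of $g$ on $U_\iota$. So the matrix is scalar, that is, $g\in E$. This proves the claim.

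Thus the period $\omega$ of a very general member $X$ lies in none of these subspaces. By (a), $V\cap\omega^\perp=V'$, which gives the formulas for $\Pic(X)$ and $T_X$. A Hodge endomorphism of $U$ has $\omega$ as an eigenvector, so it belongs to $E$ by (b). Conversely, $E$ preserves the lines $\CC\omega$ and $\CC\overline\omega$. Since $q(ax,y)=q(x,\overline ay)$ for $a\in E$, it also preserves their orthogonal complement $U^{1,1}$. Hence $A_X=E$.
\end{proof}

\section{Proof of Theorems A and B}\label{s:pf}

Proposition \ref{embed} provides a decomposition $V=U\oplus V'$ to which Proposition \ref{period} applies. This proves Theorem A, and Theorem B except for its last assertion.

For that assertion, let $m=1$. We keep the form $W$ and change the position of $U$ with respect to $\Lambda$, in the manner of Kneser's neighbours.

There is an isotropic vector of $V$ that lies in neither $U$ nor $V'$. Indeed, the isotropic vectors span $V$. If each of them lay in $U$ or in $V'$, then both subspaces would contain a non-zero isotropic vector, and the sum of these two would be isotropic and lie in neither.

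Write $\Lambda=(\ZZ x+\ZZ y)\oplus\Lambda'$, where $x,y$ are isotropic and $q(x,y)=1$. By Witt's extension theorem, ${\rm O}(V)$ is transitive on the non-zero isotropic vectors. After moving $U$ and $V'$ by an isometry, we may therefore assume that $y$ lies in neither of them, so that it is orthogonal to neither. Then there are $u\in\Lambda\cap U$ and $v\in\Lambda\cap V'$ with
\[
q(u,y)=q(v,y)=c\neq 0 .
\]

Let $p$ be a prime not dividing $c$. Let $g_p\in{\rm O}(V)$ send $x$ to $x/p$ and $y$ to $py$, and be the identity on $\Lambda'$. Proposition \ref{period}, applied to $g_p(U)$, gives a projective K3 surface $X_p$ with $A_{X_p}\simeq E$ and with transcendental lattice $T_p=\Lambda\cap g_p(U)$, of rank $d$. The vectors $u_p=p\,g_p(u)$ and $v_p=p\,g_p(v)$ belong to $\Lambda$, and
\[
u_p\equiv cx\equiv v_p\pmod{p\Lambda}.
\]
So $u_p$ lies in $T_p$ but not in $pT_p$. As $v_p$ is orthogonal to $T_p$, we also have $q(u_p,T_p)\subset p\ZZ$. Hence $p$ divides $\det(T_p)$. A non-zero integer has only finitely many prime divisors, so the surfaces $X_p$ fall into infinitely many isomorphism classes. \qed

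\section{Picard lattices and hyperk\"ahler manifolds}\label{s:more}

Proposition \ref{move} also gives short proofs of two further results of \cite{BGS}. The first is their Theorem ${\rm A}'$.

\begin{coro}\label{Pic}
In Theorem A, suppose that $d$ is odd, and let $L\subset\Lambda$ be a primitive sublattice of rank $22-md$ and signature $(1,21-md)$. Then the family can be chosen so that its very general member has Picard lattice $L$.
\end{coro}

\begin{proof}
Here $B=\langle 1\rangle$. Let $U=\langle c_1,\dots,c_{md}\rangle$ be any rational form of signature $(2,md-2)$. With $e$ as in Lemma \ref{Euler}, we have $U\sim\TT(\langle c_1e,\dots,c_{md}\,e\rangle)$, and $md\equiv m\pmod 2$. By Proposition \ref{move}, $U$ is the transfer of an admissible form. Apply Proposition \ref{period} to $U=L^\perp\otimes_\ZZ\QQ$.
\end{proof}

The second is the subject of \cite[\S 16]{BGS}.

\begin{coro}
Fix one of the deformation types ${\rm Kum}_t$, ${\rm OG6}$, ${\rm K3}^{[t]}$, ${\rm OG10}$ of hyperk\"ahler manifolds, with $t\geqslant 2$, and let $r$ be its second Betti number. If $md\leqslant r-1$, there is a family of projective manifolds of this type, of dimension $m-2$ if $k=1$ and $m-1$ if $k=2$, whose very general member $X$ satisfies $A_X\simeq E$ and $\dim_E(T_{X,\QQ})=m$.
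\end{coro}

\begin{proof}
Now let $V$ be the rational Beauville--Bogomolov--Fujiki form, of signature $(3,r-3)$. The facts recalled at the start of Section \ref{s:hodge} remain true for these manifolds \cite{Huy}, and hence so does Proposition \ref{period}. It suffices to embed the transfer of an admissible form in $V$. If $d$ is odd, any subspace of signature $(2,md-2)$ will do, by the previous proof. If $r-md\geqslant 3$, the first paragraph of the proof of Proposition \ref{embed} applies, with $\ell=r-md$.

Since $r\in\{7,8,23,24\}$, we are left with $d$ even and $md=6+j$, where $j=0$ for $r=7,8$ and $j=16$ for $r=23,24$. By the table in \cite{R}, $V$ contains $V_0=H^3\oplus I_j\oplus\langle -c\rangle$ for some $c>0$. Both $m$ and $d/2$ are odd. If $k=1$, then $d=2$ and $\TT(\langle 1\rangle)$ is a positive definite binary form. If $k=2$, then $n$ is odd and $B$ is such a form. Scaling $1$, respectively $e$, by a negative rational number gives $a\in E_0^\times$ with $\TT(\langle a\rangle)\sim\langle -c,-c'\rangle$ for some $c'>0$. The form $U=H^2\oplus I_j\oplus\langle -c,-c'\rangle$ satisfies $U\oplus\langle c'\rangle\simeq V_0$. Proposition \ref{move} applies to it, with $Y=\langle a\rangle$ if $j=0$ and $Y=Z\oplus\langle a\rangle$ if $j=16$.
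\end{proof}

\end{document}
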